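\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}

\def \le {\leqslant}
\def \ge {\geqslant}

\begin{document}

\centerline{\bf On the Dirichlet spectrum for the Euclidean norm}
\vskip+1.0cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Abstract}

For irrational $\alpha$ let
$d_2(\alpha)=\limsup_{t\to\infty}\min\left(q^2/t^2+t^2(q\alpha-m)^2\right)$,
where the minimum is over nonzero integer pairs $(q,m)$. We prove that the
values of $d_2(\alpha)$ fill the whole segment $[1,2/\sqrt3]$. Every value is
taken at a badly approximable number, and every interior value on a set of
Hausdorff dimension greater than $1/2$. The same construction shows that the
Andersen--Duke spectrum of modular billiards at the point $e^{\pi i/3}$ is the
whole ray $[\sqrt3,+\infty)$. For the $L_p$ norm with $p>2$ we show that the
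Dirichlet spectrum has a gap.
\vskip+1.0cm

{\bf 1.\,\,\, Dirichlet spectra and modular billiards.}\,\,\,
Let $\alpha$ be irrational and $1\le p\le\infty$. Put
$$
\Lambda_\alpha(t)=\{(q/t,\ t(q\alpha-m)):\ q,m\in\mathbb{Z}\},\qquad t\ge1.
$$
This lattice has determinant $1$. Let $\lambda_p(t)$ be the least $L_p$ norm of
its nonzero vectors. The Dirichlet constant of $\alpha$ and the Dirichlet
spectrum for the $L_p$ norm are
$$
d_p(\alpha)=\limsup_{t\to\infty}\lambda_p(t)^2,\qquad
\mathbb{D}_p=\{d_p(\alpha):\ \alpha\notin\mathbb{Q}\}.
$$
Some authors multiply these values by the critical determinant of the unit ball.

The set $\mathbb{D}_\infty$ is the classical Dirichlet spectrum. It has a
discrete part and it ends with a segment, an analogue of Hall's ray \cite{HALL}.
The point where this segment begins is unknown (see \cite{IV}, \cite{LAV}). For
matrices of size other than $1\times1$ the Dirichlet spectrum is a segment, by a
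theorem of Agin and Weiss \cite{AW}. The cases $p=2$ and $p=1$ go back to the
continued fraction algorithms of Hermite and Minkowski. The constants
$d_p(\alpha)$ were studied by Andersen and Duke \cite{AD2}, by Kleinbock and Rao
\cite{KR} for $p=2$, and by Moshchevitin and Shulga \cite{MS}. Closedness and
segments of Hall type for general spectra of planar lattices are treated by
Zhang \cite{ZH}.

In the Euclidean case
\begin{equation}
\mathbb{D}_2\subset[1,2/\sqrt3]. \label{incl}
\end{equation}
The upper bound is Hermite's constant. For the lower bound, observe that the
shortest vector changes at arbitrarily large moments $t$. At such a moment two
independent vectors have length $\lambda_2(t)$, and so $\lambda_2(t)\ge1$.

We also consider a spectrum introduced in \cite{AD1}. Let
$\rho=(1+i\sqrt3)/2$ and let
$$
T=\{z:\ 0\le{\rm Re}\,z\le1/2,\ |z|\ge1\}
$$
be the modular triangle in the hyperbolic upper half-plane. The group generated
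by the reflections in the sides of $T$ contains ${\rm PSL}_2(\mathbb{Z})$. It
folds each complete geodesic $\gamma$ into a billiard trajectory in $T$. Let
$\delta(\gamma)$ be the hyperbolic distance from this trajectory to the vertex
$\rho$, and put
$$
\mathbb{M}_\rho=\{1/\sinh\delta(\gamma):\ \delta(\gamma)>0\}.
$$
This is the analogue of the Markov spectrum in which $\rho$ replaces the cusp.
\vskip+0.3cm

{\bf 2.\,\,\, Notation and parameters.}\,\,\,
We use continued fractions
$$
\langle b_1,b_2,b_3,...\rangle=\cfrac{1}{b_1-\cfrac{1}{b_2-\cfrac{1}{b_3-\dots}}}
$$
whose digits are integers of either sign with $|b_n|\ge3$. For $|b|\ge3$ the map
$u\mapsto1/(b-u)$ sends $[-2/5,2/5]$ into itself with Lipschitz constant less
than $1/6$. So these fractions converge, lie in $[-2/5,2/5]$, and depend
continuously on the sequence of digits. Each has the sign of its first digit.

For a sequence of digits $(b_n)$, indexed by $n\ge1$ or by $n\in\mathbb{Z}$, put
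$$
x_n=\langle b_{n-1},b_{n-2},...\rangle,\qquad
y_n=\langle b_n,b_{n+1},...\rangle,\qquad
\theta_n=\frac{x_n+y_n}{1+x_ny_n}.
$$
In the one-sided case the fraction $x_n$ is finite and $x_1=0$. In both cases
\begin{equation}
x_{n+1}=\frac1{b_n-x_n},\qquad y_n=\frac1{b_n-y_{n+1}}. \label{rec}
\end{equation}
Suppose that $\alpha=\langle b_1,b_2,...\rangle$ and that $|\theta_n|\le1/2$ for
all large $n$. Then $\alpha$ is irrational and
\begin{equation}
d_2(\alpha)=\limsup_{n\to\infty}\frac1{\sqrt{1-\theta_n^2}}. \label{MAIN}
\end{equation}
If moreover the digits are bounded, then $\alpha$ is badly approximable. This is
a form of Hermite's algorithm (compare \cite{AD2}); a proof is included in
section 5.

We need two real parameters $k,h$ with
\begin{equation}
0<k<\frac12,\qquad k\le h\le1-k. \label{par}
\end{equation}
Let $\kappa\in(0,1)$ be defined by $\kappa+1/\kappa=2/k$. Then $k/2<\kappa<k$.
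We call a digit $b$ {\it large} if $|b|\ge2/k$. Clearly
\begin{equation}
b\ \text{is large and}\ |u|\le\kappa\quad\Longrightarrow\quad
\left|\frac1{b-u}\right|\le\kappa. \label{large}
\end{equation}
In particular, a fraction with large digits only lies in $[-\kappa,\kappa]$. We
call a pair $(x,y)$ {\it admissible} if
\begin{equation}
|x+y|\le k+hxy. \label{adm}
\end{equation}

{\bf Lemma 1.}\,\,\,{\it The pair $(x,y)$ is admissible in each of the following
cases:

{\rm (i)} $xy\le0$ and $|x|,|y|\le k$;

{\rm (ii)} $|x|,|y|\le\kappa$.}

{\bf Proof.} We may assume $|x|\ge|y|$. In case (i)
$$
|x+y|-hxy=|x|-|y|(1-h|x|)\le k.
$$
In case (ii) only $xy>0$ remains to be considered. The function $|x|+|y|-h|xy|$
increases in $|x|$ and in $|y|$. So it is at most
$2\kappa-h\kappa^2\le2\kappa-k\kappa^2=k$. Lemma 1 is proved.
\vskip+0.3cm

{\bf 3.\,\,\, Results by N. Andersen, W. Duke and N. Shulga.}\,\,\,
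The extreme points of our two spectra are known from \cite{AD1}, \cite{AD2}.

{\bf Theorem A.}\,\,\,{\it

1. The least and the greatest elements of $\mathbb{D}_2$ are $1$ and $2/\sqrt3$.

2. The least element of $\mathbb{M}_\rho$ is $\sqrt3$, and it is a limit point
of $\mathbb{M}_\rho$.}

The set $\mathbb{D}_1$ is, up to a factor $4$, the Minkowski spectrum of
Moshchevitin \cite{MO}. It was recently determined by Shulga \cite{SH2}. In our
normalization his result reads as follows.

{\bf Theorem B.}\,\,\,{\it $\mathbb{D}_1=[1,2]$.}

Theorem B is the closest predecessor of our results. Its proof relies on an
algorithm from \cite{SH1} (see also \cite{GN}) which builds two continued
fractions with a given sum by adding digits to them in turn. Our construction in
section 6 alternates in the same way. It differs in that the digits have signs
and are controlled by a conserved determinant, which lets us keep them bounded.
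Theorems A and B are not used below.
\vskip+0.3cm

{\bf 4.\,\,\, New results.}\,\,\,
To our knowledge, neither $\mathbb{D}_2$ nor $\mathbb{M}_\rho$ had been
determined. We show that neither has a gap.

{\bf Theorem 1.}\,\,\,{\it

1. $\mathbb{D}_2=[1,2/\sqrt3]$. Moreover, for every $d$ in this segment there is
a badly approximable $\alpha$ with $d_2(\alpha)=d$.

2. For $1<d<2/\sqrt3$ the set of badly approximable $\alpha$ with
$d_2(\alpha)=d$ has Hausdorff dimension greater than $1/2$.}

{\bf Theorem 2.}\,\,\,{\it $\mathbb{M}_\rho=[\sqrt3,+\infty)$. Every value
greater than $\sqrt3$ is given by a trajectory which stays in a compact part of
$T$.}

The exponent $2$ is the largest one for which the Dirichlet spectrum is a
segment.

{\bf Theorem 3.}\,\,\,{\it Let $2<p<\infty$ and
$F(Z)=(1+Z^{p/2})^{2/p}/(1+Z)$. Then the open interval
$$
\left(F\left(\frac{3-\sqrt5}2\right),\ F\left(\frac13\right)\right)
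$$
is nonempty, does not meet $\mathbb{D}_p$, and has points of $\mathbb{D}_p$ on
both sides.}

We do not know whether $\mathbb{D}_p$ is a segment for $1<p<2$.
\vskip+0.3cm

{\bf 5.\,\,\, The proof of formula (\ref{MAIN}).}\,\,\,
Define vectors $z_n=(q_n,\xi_n)$ by
$$
z_0=(0,1),\qquad z_1=(1,\alpha),\qquad z_{n+1}=b_nz_n-z_{n-1}.
$$
Any two consecutive ones form a basis of $\Lambda_\alpha(1)$. Induction and
(\ref{rec}) give $q_{n-1}/q_n=x_n$ and $\xi_n/\xi_{n-1}=y_n$. Hence
$|q_n|\to\infty$, $\xi_n\ne0$ and $\xi_n\to0$. It follows that $\alpha$ is
irrational.

Put $z_n(t)=(q_n/t,t\xi_n)$. With $A=q_n/t$ and $B=t\xi_{n-1}$ we have
$$
z_{n-1}(t)=(x_nA,B),\qquad z_n(t)=(A,y_nB).
$$
These vectors have equal length when $A^2(1-x_n^2)=B^2(1-y_n^2)$. This happens
at a single moment $t_n$, and $t_n^2\asymp|q_n/\xi_{n-1}|\to\infty$. At this
moment the cosine of the angle between them is
$$
\frac{x_nA^2+y_nB^2}{A^2+y_n^2B^2}
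=\frac{x_n(1-y_n^2)+y_n(1-x_n^2)}{1-x_n^2y_n^2}=\theta_n.
$$
The determinant is $1$, so their common length $\ell_n$ satisfies
$\ell_n^2=(1-\theta_n^2)^{-1/2}$. If $|\theta_n|\le1/2$, then
$i^2+2\theta_nij+j^2\ge1$ for all integer pairs $(i,j)\ne(0,0)$. Thus
$\lambda_2(t_n)=\ell_n$ for large $n$.

The function $|z_n(t)|^2$ is convex. So for $t$ between $t_n$ and $t_{n+1}$
$$
\lambda_2(t)\le|z_n(t)|\le\max(\ell_n,\ell_{n+1}).
$$
These intervals cover a ray, and (\ref{MAIN}) follows.

If the digits are bounded, then $t_{n+1}\asymp t_n$. Since $\lambda_2(t_n)\ge1$
for large $n$, we get $\inf_{t\ge1}\lambda_2(t)>0$. Given $q\ge1$, let $m$ be
the integer nearest to $q\alpha$ and take $t^2=q/|q\alpha-m|$. Then
$2q|q\alpha-m|\ge\lambda_2(t)^2$. Hence $\alpha$ is badly approximable.
\vskip+0.3cm

{\bf 6.\,\,\, A lemma on two-sided sequences.}\,\,\,
Theorems 1 and 2 come from the cases $h=k$ and $h=1-k$ of the next statement.

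{\bf Lemma 2.}\,\,\,{\it Let $k,h$ satisfy (\ref{par}). There is a bounded
sequence of digits $(b_n)_{n\in\mathbb{Z}}$ such that

{\rm (a)} all digits except possibly $b_{-1}$ and $b_{-2}$ are large;

{\rm (b)} $x_0,y_0>0$ and $x_0+y_0=k+hx_0y_0$;

{\rm (c)} all pairs $(x_n,y_n)$ are admissible.}

{\bf Proof.}
We construct integers $c_0,c_1,c_2,...$ and place them alternately to the left
and to the right:
$$
b_{-j-1}=c_{2j},\qquad b_j=c_{2j+1}\qquad(j\ge0).
$$

{\it Step 1. A conserved quantity.} Put $e_{-2}=h$, $e_{-1}=1$, $e_0=k$, $f_0=1$
and
\begin{equation}
e_{n+1}=c_ne_n-f_n,\qquad f_{n+1}=c_ne_{n-1}-e_{n-2}\qquad(n\ge0). \label{ef}
\end{equation}
For any choice of $c_n$ we have
$f_{n+1}e_n-e_{n+1}e_{n-1}=f_ne_{n-1}-e_ne_{n-2}$. Hence for all $n\ge0$
\begin{equation}
f_ne_{n-1}-e_ne_{n-2}=\Delta,\qquad\text{where}\quad
\Delta=1-kh\ge1-k+k^2\ge\frac34. \label{det}
\end{equation}
All $e_n$ will be nonzero. Eliminating $f_n$, we obtain
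\begin{equation}
c_n=\frac{\Delta+e_ne_{n-2}+e_{n+1}e_{n-1}}{e_ne_{n-1}}. \label{digit}
\end{equation}
To choose the integer $c_n$ is the same as to choose $e_{n+1}$ in the
progression $-f_n+e_n\mathbb{Z}$.

{\it Step 2. The choice of the digits.} We begin with the rule
\begin{equation}
0<(-1)^ne_{n+1}\le|e_n|\qquad(n\ge0), \label{rule1}
\end{equation}
which determines $e_{n+1}$ uniquely. Thus $e_1>0$, $e_2<0$, $e_3>0$, and so on,
and $k\ge|e_1|\ge|e_2|\ge\dots$. For $n\ge3$ all terms in the numerator of
(\ref{digit}) are positive and the denominator is negative. So $c_n<0$ and
$$
|c_n|>\frac{\Delta}{k^2}+\left|\frac{e_{n-2}}{e_{n-1}}\right|
\ge\frac1{k^2}-\frac1k+2
=\frac2k+\left(\frac1k-1\right)\left(\frac1k-2\right)>\frac2k.
$$

If $e_n$ does not tend to zero, we keep rule (\ref{rule1}) for all $n$.
Otherwise we put $\varepsilon=k/2$, fix $n_0\ge4$ with
$|e_{n_0-2}|\le\varepsilon$, and for $n\ge n_0$ use instead the rule
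\begin{equation}
\varepsilon/3\le|e_{n+1}|\le\varepsilon. \label{rule2}
\end{equation}
Such a choice is possible. Indeed, a progression with difference
$|e_n|\le\varepsilon$ has at least two terms in $[-\varepsilon,\varepsilon]$.
The two extreme ones differ by at least
$\max(|e_n|,2\varepsilon-2|e_n|)\ge2\varepsilon/3$, so one of them satisfies
(\ref{rule2}). For $n\ge n_0$ formula (\ref{digit}) now gives
$$
|c_n|\ge\frac{\Delta-2\varepsilon^2}{\varepsilon^2}\ge\frac3{k^2}-2>\frac2k.
$$

In both cases $c_n$ is large for $n\ge3$, and $c_3<0$. Also $\inf|e_n|>0$ and
$\sup|e_n|\le1$. By (\ref{digit}) and (\ref{ef}), the sequences $(c_n)$ and
$(f_n)$ are bounded.

{\it Step 3. The first three digits.} From $0<e_1=c_0k-1\le k$ we get
$c_0=\lfloor1/k\rfloor+1\ge3$. Then $f_1=c_0-h\ge2+k$, and
\begin{equation}
c_1=\frac{f_1+e_2}{e_1}\ge\frac2{e_1}\ge\frac2k>4. \label{c1}
\end{equation}
So $c_1$ is large and $f_2=c_1k-1>0$. Therefore $c_2=(f_2+e_3)/e_2$ is negative
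and $|c_2|>f_2/e_1$. We claim that
\begin{equation}
|c_2|\ge\frac2k\quad\text{if}\ k\le\frac49,\qquad\qquad
|c_2|\ge4\quad\text{if}\ k>\frac49. \label{c2}
\end{equation}
By (\ref{det}) we have $f_2e_1=\Delta+e_2k\ge1-k$, so $|c_2|>(1-k)/e_1^2$. If
$k\le1/3$, this gives $|c_2|>(1-k)/k^2\ge2/k$. If $1/3<k\le4/9$, then $c_0=3$
and $e_1=3k-1\le1/3$, so $|c_2|>9(1-k)\ge2/k$. If $4/9<k<1/2$, then again
$e_1=3k-1$, and $c_1\ge5$ gives
$$
|c_2|>\frac{f_2}{e_1}\ge\frac{5k-1}{3k-1}>3.
$$
This proves (\ref{c2}). So $|c_n|\ge3$ for all $n$, and (a) holds.

{\it Step 4. The proof of {\rm (b)}.} Put
$u_n=\langle c_n,c_{n+2},c_{n+4},...\rangle$. Then $x_0=u_0>0$ and $y_0=u_1>0$.
Let
$$
R_n=e_n-f_nu_n-e_{n-1}u_{n+1}+e_{n-2}u_nu_{n+1}.
$$
As $1/u_n=c_n-u_{n+2}$, relations (\ref{ef}) give
$$
\frac{R_n}{u_n}=(c_n-u_{n+2})(e_n-e_{n-1}u_{n+1})-f_n+e_{n-2}u_{n+1}=R_{n+1}.
$$
Hence $R_0=u_0u_1\cdots u_{n-1}R_n$. The numbers $R_n$ are bounded and
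$|u_j|\le2/5$, so $R_0=0$. But $R_0=k-x_0-y_0+hx_0y_0$, and (b) follows.

{\it Step 5. The proof of {\rm (c)}.} The pair $(x_0,y_0)$ is admissible by (b).
By (a) we have $|y_n|\le\kappa$ for $n\ge0$ and $|x_n|\le\kappa$ for $n\le-2$.

Consider $n\ge1$. By (\ref{c1}) we have $0<x_1=1/(c_1-x_0)\le k$. Also $y_1<0$,
because $c_3<0$. So Lemma 1 (i) applies to $(x_1,y_1)$. Next,
$|x_2|=1/(|c_3|+x_1)<k/2<\kappa$. By (\ref{large}) we get $|x_n|\le\kappa$ for
all $n\ge2$, and Lemma 1 (ii) applies to these $n$.

Consider $n=-1$. By (\ref{c1}) we have $0<y_0\le1/(2/e_1-2/5)<e_1$. Hence
$c_0-y_0>(1+e_1)/k-e_1>1/k$, and
$$
\frac1{c_0}<y_{-1}=\frac1{c_0-y_0}<k.
$$
The number $x_{-1}=1/(c_2-x_{-2})$ is negative. By (\ref{c2}) its absolute value
is at most $\kappa$ if $k\le4/9$, and at most $1/3$ if $k>4/9$. In both cases it
is less than $k$, so Lemma 1 (i) applies to $(x_{-1},y_{-1})$.

Consider finally $n\le-2$. We have $|y_{-2}|=1/(|c_2|+y_{-1})$. If $k\le4/9$,
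this is less than $k/2<\kappa$. If $k>4/9$, then $c_0=3$ and
$$
|c_2|+y_{-1}>4+\frac13>\frac92-\frac29>\frac2k-\kappa=\frac1\kappa.
$$
So $|y_{-2}|\le\kappa$ in both cases. By (\ref{large}) we get $|y_n|\le\kappa$
for all $n\le-2$, and Lemma 1 (ii) applies to these $n$.

This completes the proof of Lemma 2.
\vskip+0.3cm

{\bf 7.\,\,\, The proof of statement 1 of Theorem 1.}\,\,\,
In view of (\ref{incl}), it remains to construct the numbers $\alpha$. For
$\alpha=\langle3,-3,3,-3,...\rangle$ we have $x_n+y_n\to0$, so $d_2(\alpha)=1$.
For $\alpha=\langle4,4,4,...\rangle$ we have $y_n=2-\sqrt3$, and $x_n$ increases
to the same value. So $\theta_n$ increases to $1/2$ and $d_2(\alpha)=2/\sqrt3$.

Now let $1<d<2/\sqrt3$. Write $d=(1-k^2)^{-1/2}$ with $0<k<1/2$ and apply
Lemma 2 with $h=k$. In this case (\ref{adm}) says that $|x+y|/(1+xy)\le k$. So
the sequence $(b_n)$ of Lemma 2 has $\theta_0=k$ and $|\theta_n|\le k$ for all
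$n$. Consider its central blocks $B_j=(b_{-j},...,b_{j-1})$ and put
\begin{equation}
\alpha=\langle W_1,B_1,W_2,B_2,W_3,B_3,...\rangle, \label{alpha}
\end{equation}
where $W_1,W_2,...$ are arbitrary finite words in a fixed finite set of large
digits. The digits of $\alpha$ are bounded. Write $\theta_n(\alpha)$ for the
numbers $\theta_n$ of this one-sided sequence.

Along the centres of the blocks $B_j$ we have $\theta_n(\alpha)\to k$.
Conversely, take any sequence of indices tending to infinity. After passing to a
subsequence, the corresponding shifts of the digits of $\alpha$ converge to a
two-sided sequence. We may also assume that the distance from the index to the
nearest centre is either constant or tends to infinity. In the first case the
limit is a shift of $(b_n)$. In the second case all its digits are large, by (a).
By (c) or by Lemma 1 (ii), the limit of $|\theta_n(\alpha)|$ along the
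subsequence is at most $k$.

So $\limsup|\theta_n(\alpha)|=k<1/2$. By section 5, the number $\alpha$ is badly
approximable and $d_2(\alpha)=d$.
\vskip+0.3cm

{\bf 8.\,\,\, The proof of statement 2 of Theorem 1.}\,\,\,
Keep the notation of section 7 and put $N=\lceil2/k\rceil$. As the harmonic
series diverges, there are $N'>N$ and $\sigma>1/2$ with
$$
S=\sum_{a=N}^{N'}(a+1)^{-2\sigma}>1.
$$
Cut a sequence $\omega=(a_1,a_2,...)\in\{N,...,N'\}^{\mathbb{N}}$ into
consecutive words $W_j$ of length $j^2$, and define $\alpha(\omega)$ by
(\ref{alpha}). Only $O(n^{2/3})$ digits of the blocks $B_j$ precede $a_{n+1}$.

Suppose that the digits of two numbers $\alpha,\alpha'$ first differ at place
$m$. By (\ref{rec}),
$$
|\alpha-\alpha'|=\left|\frac1{y_m}-\frac1{y_m'}\right|\prod_{i=1}^m|y_iy_i'|
\ge\frac15\prod_{i=1}^m|y_iy_i'|.
$$
A fraction with first digit $b$ has absolute value at least $1/(|b|+1)$. So, if
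the longest common beginning of $\omega$ and $\omega'$ is $(a_1,...,a_n)$, then
\begin{equation}
|\alpha(\omega)-\alpha(\omega')|\ge e^{-C(1+n^{2/3})}\prod_{i=1}^n(a_i+1)^{-2},
\label{sep}
\end{equation}
where $C$ does not depend on $\omega,\omega'$.

Let the $a_i$ be independent, each taking the value $a$ with probability
$(a+1)^{-2\sigma}/S$. Let $\mu$ be the distribution of $\alpha(\omega)$. By
(\ref{sep}) it has no atoms. Take an interval $I$ with $\mu(I)>0$, and let
$(a_1,...,a_n)$ be the longest common beginning of all $\omega$ with
$\alpha(\omega)\in I$. Then by (\ref{sep})
$$
\mu(I)\le S^{-n}\prod_{i=1}^n(a_i+1)^{-2\sigma}
\le S^{-n}e^{\sigma C(1+n^{2/3})}|I|^\sigma\ll|I|^\sigma.
$$
By the mass distribution principle \cite[Chapter 4]{FA}, the set of the numbers
$\alpha(\omega)$ has Hausdorff dimension at least $\sigma$. Theorem 1 is proved.
\vskip+0.3cm

{\bf 9.\,\,\, The proof of Theorem 2.}\,\,\,
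Let $L$ be the arc of the unit circle from $\rho-1$ to $\rho$, and let
$$
P=\{z:\ {\rm Im}\,z>0,\ |z-m|\ge1\ \text{for all}\ m\in\mathbb{Z}\}.
$$
The region $P$ is hyperbolically convex. Its sides are the arcs $L+m$ and its
vertices are the points $\rho+m$. It is folded onto $T$ by the reflections in
the lines ${\rm Re}\,z=m/2$. So for $z\in P$ the distance from the folded point
to $\rho$ equals the distance from $z$ to the nearest vertex of $P$. We use the
standard formula
\begin{equation}
\sinh{\rm dist}(z,\gamma)=
\frac{\big|A|z|^2+B\,{\rm Re}\,z+C\big|}{\sqrt{B^2-4AC}\ {\rm Im}\,z}
\label{dist}
\end{equation}
for the geodesic $\gamma$ with equation $A|z|^2+B\,{\rm Re}\,z+C=0$.

For the imaginary axis $\sinh\delta=1/\sqrt3$, and this $\delta$ is half the
length of $L$. Every geodesic has an image which meets $P$. No complete geodesic
lies in $P$, so this image meets a side of $P$. Hence
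$\min\mathbb{M}_\rho=\sqrt3$.

Now take $0<k<1/2$ and define $\delta_0$ by $\sqrt3\sinh\delta_0=1-2k$. It is
enough to find a bounded trajectory at distance $\delta_0$ from $\rho$. Apply
Lemma 2 with $h=1-k$. Properties (b) and (c) become
\begin{equation}
1+x_ny_n-2|x_n+y_n|\ge(1-2k)(1-x_ny_n)>0, \label{bil}
\end{equation}
with equality in the first inequality for $n=0$.

Let $\gamma_n$ be the geodesic going from $x_n$ to $1/y_n=b_n-y_{n+1}$. By
(\ref{rec}) the modular transformation $g_n(z)=1/(b_n-z)$ maps $\gamma_n$ onto
$\gamma_{n+1}$ and keeps the direction. It also maps $L+b_n$ onto $L$. For real
$r$ formula (\ref{dist}) gives
$$
\sinh{\rm dist}\left(r+\frac{i\sqrt3}2,\gamma_n\right)=
\frac{|H_n(r)|}{\sqrt3(1-x_ny_n)},
$$
where
$$
H_n(r)=2y_n\left(r^2+\frac34\right)-2(1+x_ny_n)r+2x_n.
$$
Here $H_n(\pm1/2)=2(x_n+y_n)\mp(1+x_ny_n)$. So by (\ref{bil}) the geodesic
$\gamma_n$ separates the ends of $L$, and both ends are at distance at least
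$\delta_0$ from it. For $n=0$ one of them is at distance exactly $\delta_0$.
Applying $g_n^{-1}$ to $\gamma_{n+1}$, we see that $\gamma_n$ also separates the
ends of $L+b_n$ and stays at distance at least $\delta_0$ from both.

Thus the quadratic polynomial $H_n$ has one root in $(-1/2,1/2)$ and the other
in $(b_n-1/2,b_n+1/2)$. The function $|H_n|$ is concave between the roots and
grows away from them outside. So its minimum on $\mathbb{Z}+1/2$ is attained at
one of the points $\pm1/2$, $b_n\pm1/2$. Therefore all vertices of $P$ are at
distance at least $\delta_0$ from $\gamma_n$.

Let $J_n$ be the segment of $\gamma_n$ between $L$ and $L+b_n$. It lies in $P$
by convexity. The real part is monotone along $\gamma_n$, so $\gamma_n$ meets
$L$ first. The map $g_n$ sends the end of $J_n$ to the beginning of $J_{n+1}$.
The ends of $J_n$ have imaginary parts at most $1$ and real parts at least $2$
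apart, so the lengths of the $J_n$ are bounded away from zero. Hence these
segments, carried back to $\gamma_0$, cover all of $\gamma_0$. This gives
$\delta(\gamma_0)\ge\delta_0$.

Folding does not increase distances, and $\gamma_0$ passes at distance
$\delta_0$ from an end of $L$. So $\delta(\gamma_0)=\delta_0$. On $J_n$ we have
${\rm Im}\,z\le|b_n|$, so the trajectory is bounded. Theorem 2 is proved.
\vskip+0.3cm

{\bf 10.\,\,\, The proof of Theorem 3.}\,\,\,
We have $F(0)=1$, and $F$ strictly decreases on $[0,1]$ because $F'(Z)$ has the
sign of $Z^{p/2-1}-1$. As $(3-\sqrt5)/2>1/3$, the interval in the theorem is
nonempty.

In this section $\alpha=[a_0;a_1,a_2,...]$ is a regular continued fraction with
convergents $m_\nu/q_\nu$, and $\xi_\nu=q_\nu\alpha-m_\nu$. For $\nu\ge1$ put
$$
X=\frac{q_\nu}{q_{\nu+1}}=[0;a_{\nu+1},...,a_1],\qquad
Y=\left|\frac{\xi_{\nu+1}}{\xi_\nu}\right|=[0;a_{\nu+2},a_{\nu+3},...].
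$$
Let $A=q_{\nu+1}/t$ and $B=t|\xi_\nu|$, so that $AB=1/(1+XY)$. The vectors of
$\Lambda_\alpha(t)$ given by the convergents of orders $\nu$ and $\nu+1$ have
equal $L_p$ norm when $A^p(1-X^p)=B^p(1-Y^p)$. This happens at a single moment,
which tends to infinity with $\nu$. The square of the common norm is then
(compare \cite{AD2})
\begin{equation}
\Phi_\nu=\frac1{1+XY}\left(\frac{(1-X^pY^p)^2}{(1-X^p)(1-Y^p)}\right)^{1/p}
\ge F(XY). \label{Phi}
\end{equation}
The inequality follows from $(1-X^p)(1-Y^p)\le(1-(XY)^{p/2})^2$, and it is an
equality for $X=Y$.

The convexity argument of section 5 gives $d_p(\alpha)\le\limsup\Phi_\nu$. If
$a_\nu=1$ for all large $\nu$, then $X,Y\to(\sqrt5-1)/2$. Hence in this case
$d_p(\alpha)\le F((3-\sqrt5)/2)$.

Now let $a_\nu\ge2$ infinitely often. We must show that $d_p(\alpha)\ge F(1/3)$,
and we may assume $d_p(\alpha)<1$. Consider a large moment $t$ at which the
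shortest vector changes. There are then two independent shortest vectors
$(q/t,t\xi)$ and $(q'/t,t\xi')$ with $0<q\le q'$. Their norms are equal and
$\alpha$ is irrational, so $q<q'$ and $|\xi|>|\xi'|$. Their norms are less than
$1$, so $|q\xi'|<1$ and $|q'\xi|<1$. But $q\xi'-q'\xi$ is a nonzero integer.
Hence $\xi\xi'<0$ and the two vectors form a basis.

It follows that every nonzero integer combination of $(q,\xi)$ and $(q',\xi')$
has, in absolute value, first coordinate at least $q'$ or second coordinate at
least $|\xi|$. So the two vectors come from consecutive best approximations,
that is, from consecutive convergents. Thus the order of the convergent giving
the shortest vector changes by one at a time and tends to infinity. Every large
$\nu$ therefore occurs at some change, and $d_p(\alpha)\ge\limsup\Phi_\nu$.

Take a large $\nu$ with $a_\nu\ge2$, and put $x=[0;a_{\nu-1},...,a_1]$ and
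$y=[0;a_{\nu+1},...]$. The products $XY$ for $\Phi_{\nu-2}$ and $\Phi_{\nu-1}$
are $x/(a_\nu+y)$ and $y/(a_\nu+x)$. With $w=\min(x,y)$, the smaller of them is
at most $w/(2+w)\le1/3$. By (\ref{Phi}) we get $d_p(\alpha)\ge F(1/3)$. This
completes the proof of Theorem 3.

\end{document}
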